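\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The DSC for homogeneous spaces]{The Double Soul Conjecture for homogeneous spaces of low dimension or small isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed manifold which splits along a hypersurface into two disk bundles is called a double disk bundle. Grove's Double Soul Conjecture, that every closed simply connected manifold of non-negative sectional curvature splits in this way, was recently disproved. Among homogeneous spaces, it had been verified up to dimension $10$, and the smallest known counterexample has dimension $36$. We prove it for all homogeneous spaces up to dimension $34$, and in dimension $35$ with one possible exception. We also prove it for $G/H$ whenever $G$ has a simple factor whose rank is large compared with that of $H$. The new decompositions are produced by surgery rather than by symmetry.
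\end{abstract}

\maketitle

\section{Introduction}

A closed manifold $M$ is a \textit{double disk bundle} if it can be written as $DB_-\cup DB_+$, where $DB_\pm$ are disk bundles over closed manifolds $B_\pm$ meeting along their boundaries. For instance, each splitting $\R^n=\R^k\oplus\R^{n-k}$ divides $S^{n-1}$ into tubular neighborhoods of $S^{k-1}$ and $S^{n-k-1}$. Grove \cite{Gr} proposed the following compact analogue of the Soul Theorem.

\begin{conjecture}[Double Soul Conjecture]\label{con:DSC}
Every closed simply connected Riemannian manifold of non-negative sectional curvature is a double disk bundle.
\end{conjecture}

The basic examples of non-negative curvature are the compact homogeneous spaces. Gonz\'alez-\'Alvaro and Guijarro \cite{GG} verified the conjecture for those of dimension at most $10$, and DeVito, Galaz-Garc\'ia and Kerin \cite{DGK} did so for the simple Lie groups other than $E_7$ and $E_8$. DeVito \cite{De} found infinitely many counterexamples with non-trivial fundamental group, and asked whether infinitely many homogeneous spaces fail to be double disk bundles.

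The conjecture is now known to be false. Ge, Ge, Qian, Tan, Tang, Yan and Zhou \cite{GGQ} showed that no homogeneous space of $E_7^k$ or $E_8^k$ is a double disk bundle, which also answers DeVito's question. They obtained the further counterexamples $E_6/PSp(4)$ and a $24$-dimensional biquotient, and asked for the lowest dimension in which the conjecture fails. Shankar \cite{Sh} gave a separate proof for $E_7/(E_6\cdot S^1)$. The smallest known homogeneous counterexample, due to Ge and Zhou \cite{GZ}, is the $36$-manifold $F_4/(SU(3)\cdot SU(3))$.

Our first result shows that, for homogeneous spaces, $36$ is optimal to within one.

\begin{theorem}\label{thm:low}
Every closed simply connected homogeneous space of positive dimension at most $34$ is a double disk bundle. The same holds in dimension $35$, except possibly for $F_4/(G_2\times SO(3))$. Hence, the lowest dimension of a homogeneous counterexample to Conjecture \ref{con:DSC} is $35$ or $36$.
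\end{theorem}

Our second result says that, once the isotropy group is fixed, the conjecture is almost always true.

\begin{theorem}\label{thm:rank}
For every $r\geq 0$ there is a number $N(r)$ with the following property. Suppose $G$ is a compact simply connected Lie group with a simple factor of rank at least $N(r)$, and $H\subseteq G$ is a closed connected subgroup of rank at most $r$. Then $G/H$ is a double disk bundle.

In particular, for each compact connected semisimple group $H$, only finitely many simply connected spaces $G/H$ with $G$ simple are counterexamples to Conjecture \ref{con:DSC}.
\end{theorem}

The groups $E_8^k$ show that it is not enough for $G$ itself to have large rank. The torus quotients of $E_7$ show that semisimplicity is needed in the last sentence \cite[Theorem 1.2]{GGQ}.

The usual way to decompose a homogeneous space is to use a cohomogeneity one action, on the space itself or on a related one. For irreducible symmetric spaces nothing more is possible: such a space is a double disk bundle only if it has an isometric cohomogeneity one action \cite[Theorem 1.5]{GGQ}. Our theorems show that this rigidity is special to symmetric spaces. For example, the isotropy irreducible $11$-manifold $G_2/SO(3)$ is a double disk bundle, although proper subgroups of $G_2$ have dimension at most $8$. A precedent for structure of this kind is the theorem of Goette, Kitchloo and Shankar \cite{GKS} that the Berger space is an $S^3$-bundle over $S^4$.

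We have not been able to settle the following.

\begin{question}
Is $F_4/(G_2\times SO(3))$ a double disk bundle? Is every simply connected homogeneous space of a classical group a double disk bundle?
\end{question}

Here is the idea of the proofs. Suppose $X=G/K$ is a double disk bundle. If $H$ fixes a point of $X$, then $G/H$ fibers over $X$ and inherits a decomposition. We show that a \emph{homotopy} fixed point is almost as good. It yields a map $G/H\to X$ with finite homotopy fiber, hence a decomposition of $G/H$ up to homotopy. By Browder's techniques, this can be made smooth when two surgery obstructions vanish, and a free circle action lets us avoid both of them.

Homotopy fixed points are much more common than fixed points. Their source is a construction of equivariant maps of degree zero, introduced by Conner and Montgomery \cite{CM} and by Hsiang and Hsiang \cite{HH} to build fixed point free actions on Euclidean space. Combining it with the Cartan product, we show that all but finitely many irreducible representations of a semisimple group are reducible up to homotopy. (See \cite{JO} for the general relation between representations and vector bundles over classifying spaces.) This gives Theorem \ref{thm:rank}. Dynkin's classification reduces Theorem \ref{thm:low} to five spaces, and the same method handles four of them. For the fifth, $SU(6)/SU(3)$, we construct a map to an $11$-dimensional double disk bundle one prime at a time.

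Section 2 fixes notation and records the elementary constructions. Section 3 contains the general existence results. We prove Theorem \ref{thm:rank} in Section 4, and Theorem \ref{thm:low} in Sections 5 and 6.

\section{Background and Notation}

All manifolds are smooth, and all of our disk bundles are linear. For a vector bundle $\xi$, we write $D\xi$ and $S\xi$ for its disk and sphere bundles, and for an orthogonal representation $Y$, we write $S(Y)$ for its unit sphere. As in \cite{De}, the manifolds $B_\pm$ are called the singular leaves. Their codimensions are denoted by $r_\pm$.

A decomposition into two linear disk bundles amounts to a Morse--Bott function with exactly two critical values. We call the decomposition invariant under a group if the function is. A cohomogeneity one action on a closed simply connected manifold gives an invariant decomposition whose singular leaves are the two singular orbits.

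\begin{lemma}\label{lem:basic}
The total space of a smooth bundle with closed fiber over a double disk bundle is a double disk bundle. If $H\subseteq G$ are compact Lie groups and some homogeneous space $X$ of $G$ has an $H$-invariant decomposition, then $G/H$ is a double disk bundle.
\end{lemma}

\begin{proof}
Morse--Bott functions pull back under submersions. For the second statement, if $\varphi$ is the function on $X$ and $x\in X$, then $g\mapsto \varphi(g^{-1}x)$ descends to $G/H$.
\end{proof}

By a classical group we mean $Spin(n)$ with $n\geq5$, or $SU(n)$ or $Sp(n)$ with $n\geq 2$. It acts on $\K^n$, where $\K=\R,\CC,\mathbb H$ respectively. The corresponding complex representation $\R^n\otimes\CC$, $\CC^n$ or $\CC^{2n}$ is denoted by $V$.

\begin{lemma}\label{lem:reducible}
If $G$ is classical and a closed connected subgroup $H$ acts reducibly on $V$, then $G/H$ is a double disk bundle. So are $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$ for $n\geq2$.
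\end{lemma}

\begin{proof}
We use Lemma \ref{lem:basic} throughout. If $H$ acts reducibly on $\K^n$, it preserves a decomposition of $S(\K^n)$. Otherwise, reducibility of $V$ means that $G/H$ fibers over a space $SO(2m)/U(m)$ or $Sp(n)/U(n)$.

The groups $U(m)\subseteq SO(2m)$ and $Sp(n)\subseteq SU(2n)$ act with cohomogeneity one on the Grassmannians of oriented and of complex $2$-planes, respectively. The actions of $SO(n)$ on $\CC^n=\R^2\otimes\R^n$ and of $U(n)$ on $\mathbb H^n\cong\CC^2\otimes\CC^n$ extend to actions of $SO(2)\times SO(n)$ and $U(2)\times U(n)$, which have cohomogeneity one on the unit sphere.
\end{proof}

If $H$ acts irreducibly on $V$, then its center acts by scalars of determinant one, so $H$ is semisimple.

Let $Gr_d(\K^n)$ be the Grassmannian of $d$-planes, oriented if $\K=\R$. The stabilizer in $G$ of the line through the first basis vector $e_1$ acts on it with cohomogeneity one. The singular leaves consist of the planes orthogonal to $e_1$ and the planes containing $e_1$, so
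\begin{equation}\label{eq:codim}
r_-=d\dim_\R\K,\qquad r_+=(n-d)\dim_\R\K.
\end{equation}
We will use this only when both $r_\pm\geq3$.

We call a space \textit{finite} if it is homotopy equivalent to a finite complex. We need the following theorem, announced by Quinn.

\begin{theorem}[Gottlieb \cite{Go}]\label{thm:gottlieb}
In a fibration of connected finite spaces, the total space satisfies Poincar\'e duality if and only if the fiber and the base do. In that case the formal dimensions add.
\end{theorem}

\section{Some general existence results for double disk bundles}

Let $M^m$ be a closed simply connected manifold. A \textit{homotopy decomposition} of $M$ is a homotopy equivalence
$$M\simeq D\xi_-\cup D\xi_+,$$
where $\xi_\pm$ is a vector bundle of rank $r_\pm\geq 3$ over a finite Poincar\'e complex $P_\pm$ of dimension $m-r_\pm\geq5$, and the two pieces are glued by a homotopy equivalence $S\xi_-\simeq S\xi_+$. Since the fiber spheres are simply connected, the Seifert--van Kampen theorem shows that $P_\pm$ and $S\xi_\pm$ are simply connected.

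We first explain how to smooth a homotopy decomposition. The next lemma and part (1) of the proposition following it are forms of Browder's embedding theorem.

\begin{lemma}\label{lem:disk}
Let $\xi$ be a vector bundle of rank at least $3$ over a simply connected finite Poincar\'e complex $P$ of dimension at least $5$. Suppose $W$ is a compact manifold with a homotopy equivalence of pairs $h:(W,\partial W)\to(D\xi,S\xi)$. Assume that either
\begin{enumerate}
\item[(a)] $\dim P$ is odd, or
\item[(b)] $\dim P$ is divisible by $4$, $P$ has signature zero, and the rational Pontryagin classes of $W$ and $\xi$ vanish.
\end{enumerate}
Then $W$ is diffeomorphic to a disk bundle over a closed manifold.
\end{lemma}

\begin{proof}
Make $h$ transverse to the zero section and put $N=h^{-1}(P)$. After a homotopy, $h$ is a bundle map on a tubular neighborhood $DN$ and sends the rest of $W$ into $S\xi$. Then $N\to P$ is a degree one normal map, and $W\times[0,1]$ is a normal bordism of pairs from $W$ to $DN$.

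The surgery obstruction of $N\to P$ vanishes. In case (a) it lies in the trivial group. In case (b) it is one eighth of the difference of the signatures, and $N$ has signature zero because $TN\oplus h^*\xi=TW|_N$. So $N\to P$ is normally bordant to a homotopy equivalence $B\to P$. Pulling back $\xi$ to the bordism, we see that $h$ is normally bordant, as a map of pairs, to a homotopy equivalence $(DB,\partial DB)\to(D\xi,S\xi)$.

Both $D\xi$ and $S\xi$ are simply connected. By the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa}, we can therefore change the bordism into an $h$-cobordism of manifolds with boundary, keeping $W$ and $DB$ fixed. The $h$-cobordism theorem, applied first to the boundary and then to the interior, gives $W\cong DB$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Suppose $M$ has a homotopy decomposition.
\begin{enumerate}
\item If each of $(P_\pm,\xi_\pm)$ satisfies (a) or (b) of Lemma \ref{lem:disk}, with $M$ in place of $W$, then $M$ is a double disk bundle.
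\item Every simply connected total space $M'$ of a principal circle bundle over $M$ is a double disk bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Browder's codimension one splitting theorem (\cite{Br}, \cite[Theorem 12.1]{Wa}) applies to any homotopy equivalence from a closed manifold of dimension at least $6$ to a union of two simply connected Poincar\'e pairs along a simply connected boundary. It provides a splitting $M=W_-\cup W_+$ along a hypersurface, with $(W_\pm,\partial W_\pm)\simeq(D\xi_\pm,S\xi_\pm)$. Thus (1) follows from Lemma \ref{lem:disk}.

For (2), let $W'_\pm\subseteq M'$ be the preimages of $W_\pm$. We treat each sign separately. If $\dim P_\pm$ is odd, then $W_\pm$ is a disk bundle, and hence so is $W'_\pm$. If $\dim P_\pm$ is even, then the induced circle bundle $P'_\pm$ over $P_\pm$ is a Poincar\'e complex of odd dimension. It is simply connected, being part of a homotopy decomposition of $M'$. So Lemma \ref{lem:disk} applies directly to $W_\pm'$.
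\end{proof}

Next, we show that homotopy decompositions can be pulled back along maps with finite homotopy fiber.

\begin{lemma}\label{lem:pullback}
Suppose a compact connected Lie group $U$, possibly trivial, acts freely on a closed manifold $\widehat M$ with simply connected quotient $M$. Let $X$ be a closed simply connected $U$-manifold with an invariant decomposition such that $3\leq r_\pm\leq\dim M-5$. If there is an equivariant map $f:\widehat M\to X$ with finite homotopy fiber, then $M$ has a homotopy decomposition with the same $r_\pm$. If $U$ acts trivially on $X$, the bundles $\xi_\pm$ are pulled back from the singular leaves of $X$.
\end{lemma}

\begin{proof}
Replace $f$ by its mapping path fibration. The total space is a principal $U$-bundle over a space homotopy equivalent to $M$. Let $Q_\pm$ be the preimages of the singular leaves $B_\pm$, and put $P_\pm=Q_\pm/U$. The normal bundle of $B_\pm$ pulls back to $Q_\pm$ and descends to a bundle $\xi_\pm$ over $P_\pm$. Concatenation with radial paths identifies the preimage of $(DB_\pm,\partial DB_\pm)$, up to equivariant homotopy equivalence, with the pulled back disk and sphere bundles over $Q_\pm$. Hence $M\simeq D\xi_-\cup D\xi_+$, and $P_\pm$ is simply connected as before.

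By Theorem \ref{thm:gottlieb}, the homotopy fiber of $f$ is a Poincar\'e complex of dimension $\dim\widehat M-\dim X$. Therefore $Q_\pm$, which fibers over $B_\pm$, is a finite Poincar\'e complex of dimension $\dim\widehat M-r_\pm$. The Serre spectral sequence of $Q_\pm\to P_\pm\to BU$ shows that $P_\pm$ has finite type and that $H^*(P_\pm;\Z)$ is a finitely generated module over the Noetherian ring $H^*(BU;\Z)$. The map $P_\pm\to BU$ factors through $M$, so $H^*(P_\pm;\Z)$ is a finitely generated abelian group. Being simply connected, $P_\pm$ is thus finite. Theorem \ref{thm:gottlieb}, applied to $U\to Q_\pm\to P_\pm$, completes the proof.
\end{proof}

The maps $f$ will come from the following version of the construction in \cite{CM,HH}. From here on, $T$ denotes a maximal torus of the compact connected group $H$, and $N(T)$ its normalizer in $H$.

\begin{lemma}\label{lem:degree}
Suppose $Y$ is an orthogonal representation of $H$ in which $N(T)$ fixes a non-zero vector. Then every closed manifold with a free $H$-action has an equivariant map to $S(Y)$ which is non-equivariantly null-homotopic.
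\end{lemma}

\begin{proof}
We first construct an equivariant null-homotopic map $\phi:S(Y)\to S(Y)$. Let $O$ be the orbit of a unit vector fixed by $N(T)$. If $O$ is a point, take $\phi$ constant. In general, $N(T)$ acts transitively on the fixed set $O^T$, so this set is one point and $\chi(O)=1$. In particular, $O$ has codimension $c\geq1$ in $S(Y)$.

For $x\in O$ and a unit vector $w$ normal to $O$ at $x$ in $S(Y)$, put $$\gamma(x,w,t)=(\cos t)x+(\sin t)w.$$ Choose a small $\epsilon>0$, so that $0\leq t\leq\epsilon$ describes a tubular neighborhood of $O$. Let $\theta$ be the affine function with $\theta(0)=\pi$ and $\theta(\epsilon)=\epsilon$. Define $\phi(\gamma(x,w,t))=\gamma(x,w,\theta(t))$ on the tube, and let $\phi$ be the identity elsewhere. This map is continuous and equivariant.

Choose a point $y$, outside the tube and outside $-O$, which is a regular value of $\gamma$. The solutions of $\gamma(x,w,t)=y$ with $\epsilon<t<\pi$ correspond to the critical points $x$ of the function $-\langle y,\cdot\rangle$ on $O$. The Hessian at $x$ is $(\cos t)I-(\sin t)A_w$, where $A_w$ is the shape operator. The Jacobian of $\gamma$ is $(\sin t)^{c-1}$ times the determinant of this Hessian. So the signs of these Jacobians add up to $\chi(O)$. Since $\theta$ is decreasing, and $y$ is its own only preimage outside the tube,
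$$\deg\phi=1-\chi(O)=0.$$

Now, a closed free $H$-manifold is built from finitely many cells $H\times D^k$. If $\sigma$ is an equivariant map from one skeleton to $S(Y)$, then $\phi\circ\sigma$ is null-homotopic on every attaching sphere, so it extends equivariantly to the next skeleton. This produces an equivariant map on the whole manifold. Composing once more with $\phi$ makes it null-homotopic.
\end{proof}

We can now state our main tool.

\begin{proposition}\label{prop:criterion}
Let $G$ be a compact simply connected Lie group and $H$ a closed connected subgroup. Let $X$ be a simply connected homogeneous space of $G$ with a decomposition such that $3\leq r_\pm\leq\dim G/H-6$. Suppose there is an $H$-equivariant map $s:S(Y)\to X$, where $Y$ is as in Lemma \ref{lem:degree}.
\begin{enumerate}
\item $G/H$ has a homotopy decomposition with the same $r_\pm$, whose bundles $\xi_\pm$ are pulled back from the singular leaves of $X$.
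\item If a circle $C\subseteq G$ preserves the decomposition of $X$ and acts freely on $G/H$, then $G/H$ is a double disk bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $C$ be the trivial group. The group $U=C\times H$ acts freely on $G$ by $(z,h)\cdot g=zgh^{-1}$, and it acts on $X$ through $C$. Apply Lemma \ref{lem:degree} to the free $H$-manifold $C\backslash G$ and compose with $s$. This gives a null-homotopic map $\sigma:G\to X$ with $\sigma(zgh^{-1})=h\sigma(g)$. Define
$$f:G\to X,\qquad f(g)=g\,\sigma(g).$$
Then $f(zgh^{-1})=zf(g)$, so $f$ is $U$-equivariant. It is homotopic to an orbit map $g\mapsto gx$, so its homotopy fiber is equivalent to the isotropy group of $x$. By Lemma \ref{lem:pullback}, $C\backslash G/H$ has a homotopy decomposition. This proves (1), and (2) follows from Proposition \ref{prop:smooth}(2).
\end{proof}

\section{Examples with small isotropy group}

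Theorem \ref{thm:rank} will follow from a more explicit statement.

\begin{theorem}\label{thm:explicit}
Suppose $G$ is classical and $H\subseteq G$ is a closed connected subgroup with Weyl group $\mathcal W$. If $H$ acts irreducibly on $V$ and $\dim V>(2|\mathcal W|+2)^{\dim H}$, then $G/H$ is a double disk bundle.
\end{theorem}

Recall that $H$ is semisimple in this situation. Let $V_\lambda$ denote the irreducible representation of its universal cover with highest weight $\lambda$. The representation $V_{\mu+\kappa}$ occurs exactly once in $V_\mu\otimes V_\kappa$, and the projection onto it is called the Cartan product. By the Borel--Weil theorem, it is the multiplication of holomorphic sections of line bundles on the connected manifold $H/T$. Hence $\bigoplus_\lambda V_\lambda$ is a commutative ring without zero divisors.

\begin{lemma}\label{lem:norm}
For every dominant weight $\zeta$, the group $N(T)$ fixes a non-zero vector of $V_{2|\mathcal W|\zeta}$.
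\end{lemma}

\begin{proof}
Let $v\in V_\zeta$ be a highest weight vector, and choose representatives $n_w$ for the elements $w\in\mathcal W$. The product $y=\prod_w n_wv$ is non-zero and has weight $\sum_w w\zeta=0$. The normalizer permutes the factors up to scalars, so it acts on $\CC y$ through a character of $\mathcal W$. As $\mathcal W$ is generated by reflections, this character has values $\pm1$. So $y^2$ is fixed.
\end{proof}

\begin{lemma}\label{lem:cartan}
Suppose $G$ is classical and $V\cong V_{\mu+\kappa}$ as a representation of $H$, where $\mu$ and $\kappa$ are dominant and $N(T)$ fixes a non-zero vector of $V_\kappa$. If $\K\neq\CC$, suppose also that $V_\kappa$ is of real type. Then there are a representation $Y$ as in Lemma \ref{lem:degree} and an $H$-equivariant map $S(Y)\to Gr_d(\K^n)$. Here $d=\dim V_\mu$ if $\K\neq\mathbb H$, and $2d=\dim V_\mu$ if $\K=\mathbb H$.
\end{lemma}

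\begin{proof}
Since $V_\kappa$ has a zero weight, it is a representation of $H$ itself. For each non-zero $y\in V_\kappa$, multiplication by $y$ is an injection $V_\mu\to V$. Its image $s(y)=y\cdot V_\mu$ satisfies $s(hy)=hs(y)$. If $\K=\CC$, we take $Y=V_\kappa$.

Otherwise, $V$ and $V_\kappa$ are self-dual, and so $V_\mu$ is too. Let $J_\mu$ and $J_\kappa$ be the antilinear structure maps, with $J_\kappa^2=1$. The Cartan product intertwines $J_\mu\otimes J_\kappa$ with a structure map on $V_{\mu+\kappa}$. By Schur's lemma, we may choose the isomorphism $V\cong V_{\mu+\kappa}$ so that this is the given structure map of $V$. Let $Y$ be the real form of $V_\kappa$. It contains a non-zero vector fixed by $N(T)$, since its complexification does. For $y\in S(Y)$, multiplication by $y$ commutes with the structure maps, so it defines a $\K$-linear injection $\K^d\to\K^n$. Let $s(y)$ be the image, oriented by a fixed orientation of $\R^d$ if $\K=\R$.
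\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write $V=V_\lambda$ and $\lambda=\sum\lambda_i\omega_i$, where the $\omega_i$ are the fundamental weights. If every $\lambda_i\leq 2|\mathcal W|+1$, then every factor in the Weyl dimension formula is at most $2|\mathcal W|+2$, contrary to the hypothesis. So some $\lambda_i\geq2|\mathcal W|+2$.

Let $\omega_i^*$ be the highest weight of the dual of $V_{\omega_i}$. Put $\zeta=\omega_i$ if $\K=\CC$ or $\omega_i^*=\omega_i$, and $\zeta=\omega_i+\omega_i^*$ otherwise. Let $\kappa=2|\mathcal W|\zeta$ and $\mu=\lambda-\kappa$. Since $\lambda$ is self-dual when $\K\neq\CC$, the weight $\mu$ is dominant, with $\mu_i\geq2$. If $\K\neq\CC$, then $V_\kappa$ is the Cartan square of a self-dual representation, so it is of real type. Lemmas \ref{lem:norm} and \ref{lem:cartan} now give an equivariant map $S(Y)\to X=Gr_d(\K^n)$.

The dimension of an irreducible representation increases strictly whenever a fundamental weight is added to its highest weight. Thus $\dim V_\mu\geq3$ and $\dim V-\dim V_\mu\geq4$, so $r_\pm\geq3$ by \eqref{eq:codim}. Put $v=\dim V$. The hypothesis gives $v>216$ and $v>8\dim H$. As $r_\pm\leq 2v$ and $\dim G\geq v(v-1)/2$, we also have $r_\pm\leq\dim G/H-6$.

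By Proposition \ref{prop:criterion}, it remains to find a free circle. Let $C$ be a maximal torus of a standard subgroup $SU(2)\subseteq Spin(4)$, $SU(2)$ or $Sp(1)$ of $G$ which fixes $e_1$. It preserves the decomposition of $X$, and for $1\neq z\in C$ the endomorphism $z-1$ of $V$ has rank between $1$ and $4$.

Suppose such a $z$ is conjugate to $h\in H$. Then $h$ is not a scalar, so it is not central in $H$. Hence there is a non-zero $A\in\mathfrak h\otimes\CC$ with $hAh^{-1}=cA$ and $c\neq1$. From
$$(c-1)A=(h-1)Ah^{-1}+A(h^{-1}-1)$$
we see that $A$ has rank at most $8$ on $V$. The $H$-conjugates of $A$ span an ideal $\mathfrak a$, and $\mathfrak aV$ is a non-zero invariant subspace of dimension at most $8\dim H<v$. This contradicts irreducibility, so $C$ acts freely on $G/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $G_1$ be the given simple factor and $H_1$ the projection of $H$ to it. Since $G/H$ fibers over $G_1/H_1$, it suffices to treat the latter. If $N(r)>8$, then $G_1$ is classical. If $H_1$ acts reducibly on $V$, we use Lemma \ref{lem:reducible}. Otherwise $H_1$ is one of the finitely many compact connected semisimple groups of rank at most $r$, and Theorem \ref{thm:explicit} applies once $N(r)$ is large enough. The final statement follows because a compact Lie group has only finitely many conjugacy classes of connected semisimple subgroups.
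\end{proof}

\section{Low-dimensional examples}

We turn to Theorem \ref{thm:low}, starting with a reduction to five spaces. In each of them, the isotropy group acts irreducibly on $V$, or on $\R^7$ in the case of $G_2$.

\begin{proposition}\label{prop:reduction}
Theorem \ref{thm:low} holds provided that the spaces
$$G_2/SO(3),\quad Sp(3)/SU(2),\quad Sp(4)/SU(2),\quad Spin(9)/SO(3),\quad SU(6)/SU(3),$$
of dimensions $11$, $18$, $33$, $33$ and $27$, are double disk bundles.
\end{proposition}

\begin{proof}
By Montgomery's theorem \cite{Mo}, a closed simply connected homogeneous space has the form $M=G/H$ with $G$ compact and simply connected and $H$ connected. Suppose $0<\dim M\leq35$, and let $K$ be a maximal proper closed connected subgroup containing $H$. Then $M$ fibers over $G/K$, and $M=G/K$ if $\dim G/K=35$. So it suffices to consider $G/K$.

Either $K$ contains all simple factors of $G$ but one, or it contains all but two and is diagonal in these. In the second case $G/K$ is a simple group of dimension at most $35$. This group is classical or $G_2$, so it fibers over a sphere. We may therefore assume that $G$ is simple, and use Dynkin's classification of maximal subgroups \cite{Dy}.

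If $G$ is exceptional, then $G/K$ is $G_2/SO(3)$, $F_4/(G_2\times SO(3))$, or one of the symmetric spaces
\begin{gather*}
S^6,\quad G_2/SO(4),\quad \mathbb OP^2,\quad F_4/(Sp(3)\cdot Sp(1)),\\
E_6/F_4,\quad E_6/(Spin(10)\cdot U(1)).
\end{gather*}
These six have cohomogeneity one actions \cite{Ko}.

Let $G$ be classical. By Lemma \ref{lem:reducible}, we may assume that $K$ acts irreducibly on $V$, and that its image is not a full special unitary, special orthogonal or symplectic group of $V$.

If $K$ is not simple, it is a tensor product subgroup. Those of codimension at most $35$ correspond to
\begin{gather*}
SU(2)\cdot SU(b)\subseteq SU(2b)\quad (b=2,3),\qquad Sp(1)\cdot SO(b)\subseteq Sp(b)\quad (b=3,4),\\
Sp(1)\cdot Sp(2)\subseteq SO(8),\qquad SO(3)\times SO(3)\subseteq SO(9).
\end{gather*}
In the first line, $K$ acts on $\CC^2\otimes\CC^b$ through $U(2)\times U(b)$, which has cohomogeneity one on the unit sphere. In the second line, $K$ splits a half-spin representation of $Spin(8)$ as $\R^3\oplus\R^5$, or the spin representation of $Spin(9)$ as $\R^8\oplus\R^8$. In each case $G$ is transitive on the unit sphere, so Lemma \ref{lem:basic} applies.

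If $K$ is simple, put $v=\dim V$. Comparing each simple group with its smallest representation that we have not excluded gives $\dim K\leq3v$. (The closest cases are $(\dim K,v)=(21,8)$, $(45,16)$ and $(78,27)$.) Since $\dim G\geq v(v-1)/2$, it follows that $v\leq12$. The remaining irreducible representations of dimension at most $12$ are those of $A_1$, those of $A_2$ of dimensions $6$, $8$ and $10$, those of $A_3$, $A_4$ and $B_2$ of dimension $10$, that of $B_3$ of dimension $8$, and that of $G_2$ of dimension $7$. The irreducible $SO(3)\subseteq SO(7)$ lies in $G_2$, so it is not maximal. Apart from the spaces in the statement, the quotients of dimension at most $35$ are $S^7$ and
$$Spin(5)/SU(2),\qquad Spin(8)/PSU(3),\qquad Spin(10)/Spin(5).$$
In these three cases $K$ acts on $\R^n$ as the isotropy representation of a symmetric space of rank two. So it has cohomogeneity one on $S^{n-1}$, and Lemma \ref{lem:basic} applies again.

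The last sentence of Theorem \ref{thm:low} follows from the first and \cite[Theorem 1.2]{GZ}.
\end{proof}

\begin{proposition}\label{prop:three}
The spaces $Sp(3)/SU(2)$, $Sp(4)/SU(2)$ and $Spin(9)/SO(3)$ are double disk bundles.
\end{proposition}

\begin{proof}
The representation $\Sym^{4k}\CC^2$ is of real type, and $N(T)$ fixes the monomial $x^{2k}y^{2k}$. Thus Lemma \ref{lem:cartan} applies to $V=\Sym^{2n-1}\CC^2=\mathbb H^n$ with $V_\kappa=\Sym^4\CC^2$ and $d=n-2$.

For $n=3$ we have $(r_-,r_+)=(4,8)$. The eigenvalues of an element of $SU(2)$ on $V$ are $t^{\pm1},t^{\pm3},t^{\pm5}$, and four of these equal $1$ only if $t=1$. So the circle $\operatorname{diag}(1,1,z)$ acts freely on $Sp(3)/SU(2)$, and Proposition \ref{prop:criterion}(2) applies.

For $n=4$ we have $r_\pm=8$. For $Spin(9)/SO(3)$, take $Y=\R^9$, let $s$ be the identity of $X=S^8$, and decompose $S^8$ into two hemispheres, so that again $r_\pm=8$. In both cases, Proposition \ref{prop:criterion}(1) gives a homotopy decomposition with $\dim P_\pm=25$, and Proposition \ref{prop:smooth}(1) applies.
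\end{proof}

\begin{proposition}\label{prop:g2}
The space $M=G_2/SO(3)$ is a double disk bundle.
\end{proposition}

\begin{proof}
Let $X=G_2/SO(4)$, viewed as the set of involutions in $G_2$ with the conjugation action. The subgroup $SU(3)$ acts on $X$ with cohomogeneity one and singular orbits $B_-=SU(3)/SO(3)$ and $B_+=\CC P^2$. So $(r_-,r_+)=(3,4)$.

Let $Y$ be the space of traceless symmetric $3\times3$ matrices, in which $N(T)$ fixes $\operatorname{diag}(1,1,-2)$. The action of $SO(3)$ on $S(Y)$ has an arc of diagonal matrices as a fundamental domain. The isotropy group is $D\cong(\Z/2)^2$ in the interior of the arc, and is a copy $K_\pm$ of $O(2)$ at each end. An equivariant map $S(Y)\to X$ is therefore given by a path of involutions commuting with $D$, whose endpoints $x_\pm$ commute with $K_\pm$.

The identity component of $K_\pm$ has weights $0,\pm1,\pm2,\pm3$ on $\R^7$. So it is regular, and its centralizer in $G_2$ is a maximal torus $T_\pm$. The other component of $K_\pm$ negates a regular vector, so it acts on $T_\pm$ as the element $-1$ of the Weyl group. It follows that all three involutions of $T_\pm$ commute with $K_\pm$, and that only one of them lies in $D$. Let $x_\pm$ be one of the other two.

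Since $G_2$ is simply connected, $D$ lies in a maximal torus $T'$, and it is the full $2$-torsion subgroup of $T'$. No root is trivial on $D$, and only the elements $\pm1$ of the Weyl group act trivially on $D$. Thus the centralizer of $D$ has two components, one of which is $T'$. Both $x_\pm$ lie in the other component $T'x_-$. This component consists of involutions, because $x_-$ inverts $T'$. So the required path exists.

Proposition \ref{prop:criterion}(1) now gives a homotopy decomposition with $\dim P_+=7$ and $\dim P_-=8$. We check condition (b) for $P_-$. Both $M$ and $B_-$ are odd-dimensional rational homology spheres, so the rational Pontryagin classes of $M$ and $\xi_-$ vanish. The exact sequence
$$H^4(M;\Q)\to H^4(P_-;\Q)\to H^5(D\xi_+,S\xi_+;\Q)\cong H^1(P_+;\Q)$$
shows that $H^4(P_-;\Q)=0$, so $P_-$ has signature zero. Proposition \ref{prop:smooth}(1) finishes the proof.
\end{proof}

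\section{The $27$-dimensional example}

The following result completes the proof of Theorem \ref{thm:low}.

\begin{theorem}\label{thm:27}
Let $SU(3)$ act on $\CC^6=\Sym^2\CC^3$. Then $M=SU(6)/SU(3)$ is a double disk bundle.
\end{theorem}

We will map $M$ to an $11$-manifold which is equivalent to $S^{11}$ at every prime except $7$. A subscript $(p)$ denotes localization at the prime $p$, and $\pi_k^s$ denotes the $k$-th stable stem. All facts about homotopy groups of spheres that we use are in \cite{To}.

Let $E$ be the standard rank $3$ complex bundle over $BSU(3)$, or its pullback to $M$. Put $a=c_2(E)$ and $b=c_3(E)$.

\begin{lemma}\label{lem:cohomology}
The classes $a$ and $b$ are torsion in $H^*(M;\Z)$, and the following hold, with subscripts denoting degrees.
\begin{enumerate}
\item If $p\neq5,7$, then $H^*(M;\Z_{(p)})=\Lambda(x_7,x_9,x_{11})$. Modulo $2$, we have $Sq^2x_7=x_9$ and $Sq^2x_9=0$.
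\item $H^*(M;\F_5)=\F_5[a]/(a^2)\otimes\Lambda(x_3,x_9,x_{11})$.
\item $H^*(M;\F_7)=\F_7[b]/(b^2)\otimes\Lambda(x_5,x_7,x_9)$. The class $b$ generates $H^6(M;\Z_{(7)})\cong\Z/7$, so we may take $b$ to be the Bockstein of $x_5$.
\item $H^{12}(M;\Z)=0$, and $H^{11}(M;\Z)\cong H^{16}(M;\Z)\cong\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_1,t_2,t_3$ are the Chern roots of $E$, then those of $\Sym^2E$ are $2t_i$ and $-t_i$. Hence
$$c(\Sym^2E)=(1+4a+8b)(1+a-b)=1+5a+7b+4a^2+4ab-8b^2.$$
In the Serre spectral sequence of $SU(6)\to M\to BSU(3)$, the generators $y_3,y_5,\dots,y_{11}$ of $H^*(SU(6))$ therefore transgress to $5a$, $7b$, $4a^2$, $4ab$ and $-8b^2$. With coefficients in $\F_p$, the non-zero transgressions are those of $y_3,y_5$ if $p\neq5,7$, those of $y_5,y_7$ if $p=5$, and those of $y_3,y_{11}$ if $p=7$. Together with the same computation over $\Z_{(p)}$, this gives the rings and groups in (1)--(3). For $p=2$, the cohomology of $M$ embeds in that of $SU(6)$ with $x_i\mapsto y_i$, and $Sq^2y_{2i+1}=iy_{2i+3}$. Finally, (4) follows because $H^{11}(M;\F_p)$ and $H^{16}(M;\F_p)$ are one-dimensional for all $p$, while $H^{12}(M;\Q)=0$.
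\end{proof}

Let $z$ be a generator of $H^{11}(M;\Z)$. We say that a map to $S^{11}_{(p)}$ \textit{represents} $z$ if the fundamental class pulls back to $z$. Let $M_0$ be the complement of an open ball in $M$.

\begin{lemma}\label{lem:punctured}
For each $p\neq7$, there is a map $M_0\to S^{11}_{(p)}$ representing $z$.
\end{lemma}

\begin{proof}
The obstructions lie in the groups $H^{12+k}(M;\pi_{11+k}(S^{11})_{(p)})$ with $1\leq k\leq14$. For odd $p\neq7$, the coefficients vanish unless $p=3$ and $k\in\{3,7,10,11,13\}$, or $p=5$ and $k=7$. In these cases the cohomology groups vanish by Lemma \ref{lem:cohomology}.

Now localize everything at $2$. Then $M_0$ is a complex with one cell in each of the dimensions $0,7,9,11,16,18,20$. By the Freudenthal theorem, it is enough to lift $z$ to stable cohomotopy $\pi^*$. Let $h^*$ be the cohomology theory represented by the fiber of the Hurewicz map from the sphere spectrum to the Eilenberg--MacLane spectrum. It is a module over $\pi^*$, its coefficients are the groups $\pi_k^s$ with $k>0$, and there is a natural exact sequence
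$$\pi^{11}(\,\cdot\,)\to H^{11}(\,\cdot\,)\xrightarrow{\ \delta\ }h^{12}(\,\cdot\,).$$
We must show that $\delta z=0$ on $M_0$.

The sphere bundle $q:SE\to M$ has total space $SU(6)/SU(2)$, where $SU(2)\subseteq SU(3)$ is the stabilizer of a unit vector $v\in\CC^3$. This subgroup fixes $v^2\in\CC^6$, so $g\mapsto gv^2$ defines a map $SE\to S^{11}$. It is non-zero on $H^{11}(\,\cdot\,;\F_2)$, since its composite with $SU(6)\to SE$ is. As $H^5(M)=H^6(M)=0$, the class $q^*z$ generates $H^{11}(SE)$. So $q^*z$ lifts to stable cohomotopy, and $q^*\delta z=0$.

The cohomology of $M$ is torsion free at $2$, hence so is its complex $K$-theory. The rational Chern classes of $E$ vanish, so $E$ is stably trivial at $2$. We thus have a Gysin sequence
$$h^6(M_0)\xrightarrow{\ e\,\cdot\ }h^{12}(M_0)\xrightarrow{\ q^*\ }h^{12}(SE|_{M_0})$$
for some $e\in\pi^6(M_0)$. Therefore $\delta z=e\gamma$ for some $\gamma\in h^6(M_0)$. We claim that every such product is zero.

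Let $Q$ be the $11$-skeleton of $M_0$. By Lemma \ref{lem:cohomology}(1), the $9$-cell is attached to $S^7$ by the Hopf map $\eta$, and $Q/S^7\simeq S^9\vee S^{11}$. Let $\iota:Q\to S^9$ be the projection. The restrictions of $e$ and $\gamma$ to $S^7$ are elements of $\pi_1^s$ annihilated by $\eta$, so they vanish, as $\eta^2\neq0$. Since also $\pi_5^s=0$, the restrictions of $e$ and $\gamma$ to $Q$ factor through $\iota$.

The cells of $M_0\wedge M_0$ outside $Q\wedge Q$ have dimension at least $23$. So the reduced diagonal of $M_0$ deforms into $Q\wedge Q$, and $e\gamma$ is the composite of
$$M_0\to Q\wedge Q\xrightarrow{\ \iota\wedge\iota\ }S^{18}$$
with an element of $\pi_6^s$. The displayed map is zero on cohomology because $x_9^2=0$. Hence it is null-homotopic on the $18$-skeleton, and factors through a multiple of $\eta^2:S^{20}\to S^{18}$. But $\pi_6^s$ is generated by $\nu^2$, and $\eta\nu=0$. Thus $e\gamma=0$.
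\end{proof}

\begin{lemma}\label{lem:top}
For each $p\neq7$, every map $g:M_0\to S^{11}_{(p)}$ extends to $M$.
\end{lemma}

\begin{proof}
Take a handle decomposition of $M$, ordered by index. Write $M=A\cup W$, where $A$ is the union of the handles of index at most $10$ and $W$ is the union of the others. Then $W$ is homotopy equivalent to a complex of dimension at most $16$. We first show that the stable tangent bundle is $p$-locally fiber homotopically trivial over $W$.

Let $\tau\in\widetilde{KO}(M)_{(p)}$ be its class. It is pulled back from $BSU(3)$, so its rational Pontryagin classes vanish and $\tau$ is torsion. By Lemma \ref{lem:cohomology}, the terms $H^i(M;\pi_iBO)_{(p)}$ of the Atiyah--Hirzebruch spectral sequence with $0<i\leq16$ vanish, except for $i=16$, for $(p,i)=(2,9)$, and for $(p,i)=(5,4)$. The term with $i=16$ is torsion free and is not hit by a differential, since differentials have finite image. The term with $(p,i)=(2,9)$ is killed by the differential $Sq^2$ from $H^7(M;\pi_8BO)_{(2)}$. So $\tau|_W=0$ if $p\neq5$.

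If $p=5$, the Adams operation $\psi^2$ acts by $4$ on the term with $i=4$. The same reasoning then shows that $\psi^2\tau-4\tau$ vanishes on $W$. Thus $3\tau=\psi^2\tau-\tau$ on $W$. By the Adams conjecture \cite{Qu}, some $2$-power multiple of $\psi^2\tau-\tau$ is fiber homotopically trivial. This proves the assertion for $p=5$.

The Pontryagin--Thom construction now gives a $p$-local stable map $S^{27}\to W/\partial W=M/A$ of degree one. So the attaching map $\alpha:S^{26}\to M_0$ of the top cell becomes stably null in $M_0/A$ at $p$. Since $g$ is null-homotopic on $A$, the obstruction $g\circ\alpha\in\pi_{26}(S^{11})_{(p)}$ is stably trivial. But the suspension $\pi_{26}(S^{11})\to\pi_{15}^s$ is injective. At odd primes this is in the stable range, and at $2$ it is an inclusion $\Z/16\oplus\Z/2\to\Z/32\oplus\Z/2$ \cite[Theorem 10.10]{To}. So $g$ extends.
\end{proof}

We now construct the target. Let $\rho:S^5\to SO(6)$ be the clutching function of $TS^6$. The diffeomorphisms $(x,y)\mapsto(\rho(y)x,y)$ and $(x,y)\mapsto(x,\rho(x)y)$ of $S^5\times S^5$ act on $H_5$ by the two elementary matrices with off-diagonal entry $\pm2$. Hence some diffeomorphism acts by
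$$\begin{bmatrix}1&2\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-4&1\end{bmatrix}=\begin{bmatrix}-7&2\\-4&1\end{bmatrix}.$$
Use it to glue $D^6\times S^5$ to $S^5\times D^6$, and call the result $X$. This is a simply connected double disk bundle with $r_\pm=6$. Its non-zero reduced cohomology groups are $H^6(X;\Z)\cong\Z/7$ and $H^{11}(X;\Z)\cong\Z$. Let $\omega$ generate the latter. For $p\neq7$, collapsing the complement of a ball gives $X_{(p)}\simeq S^{11}_{(p)}$.

\begin{lemma}\label{lem:seven}
There is a map $f_7:M\to X_{(7)}$ with $f_7^*\omega=\pm z$ which induces an isomorphism on $H^6(\,\cdot\,;\Z_{(7)})$.
\end{lemma}

\begin{proof}
Localize everything at $7$. Let $Z\to S^6$ be the linear $S^5$-bundle with Euler number $14$. Let $N$ be $M$ or $X$, and let $u$ be any generator of $H^6(N)\cong\Z/7$. We claim that $u$ is represented by a map $N\to S^6$ which lifts to $Z$.

For $i\leq26$, the group $\pi_i(S^6)$ is non-zero only when $i=6,11,17,22$, and $\pi_i(S^5)$ only when $i=5,16$. Those with $i\geq16$ are $\Z/7$. So the obstructions to representing $u$ lie in $H^{12}(N)$, $H^{18}(N;\F_7)$ and $H^{23}(N;\F_7)$. The first and last groups vanish, as does the middle one for $N=X$.

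For $N=M$, the relevant Postnikov stage of $S^6$ is the fiber of the squaring map $K(\Z,6)\to K(\Z,12)$. Its mod $7$ cohomology in degree $18$ is spanned by the reduced power $\mathcal P^1$ of the fundamental class. The middle obstruction is therefore a multiple of $\mathcal P^1b$. This is a polynomial in $a$ and $b$, and it vanishes because $a=b^2=0$ modulo $7$. The obstructions to lifting to $Z$ are $14u=0$ and an element of $H^{17}(N;\F_7)=0$. This proves the claim.

The mod $7$ cohomology of each of $X$ and $Z$ has a basis $1,y,\beta y,y\,\beta y$, where $y$ has degree $5$ and $\beta$ is the Bockstein. So the map $X\to Z$ is an equivalence. Consequently, for each $k\in\F_7^\times$ there is a map $f:M\to X$ with $f^*\beta y=kb$. Then $f^*y=kx_5$ and $f^*(y\,\beta y)=k^2x_5b$. Every element of $\F_7^\times$ has the form $\pm k^2$, so we can choose $k$ such that $f^*\omega=\pm\epsilon z$ with $\epsilon\in1+7\Z_{(7)}$.

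The bundle $Z\to S^6$ shows that $\pi_i(X)=0$ for $6\leq i\leq10$. Hence the cokernel of the Hurewicz map $\pi_{11}(X)\to H_{11}(X)$ is $H_{11}(K(\Z/7,5))\cong\Z/7$. Composites $X\to X\vee S^{11}\to X$, which are the identity outside a ball, therefore realize every degree in $1+7\Z_{(7)}$. Following $f$ by one of degree $\epsilon^{-1}$ gives $f_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:27}]
Choose the sign of $z$ so that $f_7^*\omega=z$. By Lemmas \ref{lem:punctured} and \ref{lem:top}, there are maps $f_p:M\to X_{(p)}$ with $f_p^*\omega=z$ for all the other primes as well. The rationalization of $X$ is $K(\Q,11)$, so all these maps agree rationally. By the fracture theorem for maps from a finite complex \cite[Section II.5]{HMR}, they come from a single map $f:M\to X$.

By Lemma \ref{lem:cohomology}, $f^*$ makes $H^*(M;\F_p)$ a free module over $H^*(X;\F_p)$ for every $p$, with generators in degrees at most $16$. The Eilenberg--Moore spectral sequence then shows that the homotopy fiber of $f$ has no mod $p$ cohomology above degree $16$, for any $p$. This fiber is simply connected and of finite type, so it is finite. Lemma \ref{lem:pullback}, with $U$ trivial, gives a homotopy decomposition of $M$ with $\dim P_\pm=21$. By Proposition \ref{prop:smooth}(1), $M$ is a double disk bundle.
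\end{proof}

\begin{thebibliography}{GGQ+}

\bibitem[Br]{Br} W. Browder, \emph{Embedding $1$-connected manifolds}, Bull. Amer. Math. Soc. \textbf{72} (1966), 225--231.

\bibitem[CM]{CM} P. Conner and D. Montgomery, \emph{An example for $SO(3)$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1918--1922.

\bibitem[De]{De} J. DeVito, \emph{Counterexamples to the nonsimply connected double soul conjecture}, Pacific J. Math. \textbf{325} (2023), 239--254.

\bibitem[DGK]{DGK} J. DeVito, F. Galaz-Garc\'ia and M. Kerin, \emph{Manifolds that admit a double disk-bundle decomposition}, Indiana Univ. Math. J. \textbf{72} (2023), 1503--1551.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras} and \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244 and 245--378.

\bibitem[GGQ+]{GGQ} Jian Ge, Jianquan Ge, C. Qian, H. Tan, Z. Tang, W. Yan and Y. Zhou, \emph{On Grove's double soul conjecture}, arXiv:2612.28997.

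\bibitem[GZ]{GZ} Jianquan Ge and Y. Zhou, \emph{A counterexample to the double soul conjecture in dimension thirty-six}, arXiv:2612.30067.

\bibitem[GKS]{GKS} S. Goette, N. Kitchloo and K. Shankar, \emph{Diffeomorphism type of the Berger space $SO(5)/SO(3)$}, Amer. J. Math. \textbf{126} (2004), 395--416.

\bibitem[GG]{GG} D. Gonz\'alez-\'Alvaro and L. Guijarro, \emph{On the double soul conjecture}, in New Trends in Geometric Analysis, RSME Springer Ser. 10, Springer, 2023, 227--244.

\bibitem[Go]{Go} D. H. Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc. Amer. Math. Soc. \textbf{76} (1979), 148--150.

\bibitem[Gr]{Gr} K. Grove, \emph{Geometry of, and via, symmetries}, in Conformal, Riemannian and Lagrangian Geometry, Univ. Lecture Ser. 27, Amer. Math. Soc., 2002, 31--53.

\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland, 1975.

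\bibitem[HH]{HH} W.-C. Hsiang and W.-Y. Hsiang, \emph{Differentiable actions of compact connected classical groups I}, Amer. J. Math. \textbf{89} (1967), 705--786.

\bibitem[JO]{JO} S. Jackowski and B. Oliver, \emph{Vector bundles over classifying spaces of compact Lie groups}, Acta Math. \textbf{176} (1996), 109--143.

\bibitem[Ko]{Ko} A. Kollross, \emph{A classification of hyperpolar and cohomogeneity one actions}, Trans. Amer. Math. Soc. \textbf{354} (2002), 571--612.

\bibitem[Mo]{Mo} D. Montgomery, \emph{Simply connected homogeneous spaces}, Proc. Amer. Math. Soc. \textbf{1} (1950), 467--469.

\bibitem[Qu]{Qu} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Sh]{Sh} K. Shankar, \emph{A counterexample to the Double Soul Conjecture}, arXiv:2612.31737.

\bibitem[To]{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton Univ. Press, 1962.

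\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
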